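\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newenvironment{tfae}
{\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}}
{\end{enumerate}}

\newcommand{\noproof}{\hfill\qed}
\newcommand{\defn}{\textbf}
\newcommand{\tensor}{\otimes}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\sq}{sq}
\newcommand{\V}{\ensuremath{\mathcal{V}}}
\newcommand{\K}{\ensuremath{\mathbb{K}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\FF}{\ensuremath{\mathbb{F}}}
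\newcommand{\Lie}{\ensuremath{\mathsf{Lie}_{\K}}}
\newcommand{\dLie}{\ensuremath{\mathsf{dLie}_{\K}}}
\newcommand{\qLie}{\ensuremath{\mathsf{qLie}_{\K}}}
\newcommand{\Pt}{\ensuremath{\mathsf{Pt}}}
\newcommand{\LACC}{{\rm (LACC)}}

\begin{document}

\title[A characterisation of Lie algebras over any field]{A characterisation of Lie algebras\\ amongst algebras with several operations\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be any field, finite or infinite. We consider varieties of $\K$-vector spaces with multilinear operations of arity at least two, finitely many of which are binary, subject to arbitrary identities. We prove that a non-abelian variety of this kind is locally algebraically cartesian closed if and only if, up to redundant operations, it is the variety of Lie algebras or, in characteristic~$2$, one of two varieties of quasi-Lie algebras. One of these two is missing from the published classification for a single multiplication over an infinite field. The proof uses no computer algebra: it rests on the pentagon equation and on the existence of integrals in finite-dimensional Hopf algebras. With infinitely many binary operations the characterisation fails.
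\end{abstract}

\maketitle

\section{Introduction}
The purpose of this article is to determine, over an arbitrary field $\K$, which varieties of algebras with multilinear operations have \emph{algebraic exponents} in the sense of Gray~\cite{Gray2012}, that is, which of them are \emph{locally algebraically cartesian closed} or \LACC. We allow arbitrary identities, finitely many binary operations, and any number of operations of higher arity. The answer, Theorem~\ref{Main}, is that in a non-abelian \LACC\ variety one of the binary operations is a (quasi-)Lie bracket, all other operations are polynomials in this bracket, and only three varieties occur. They coincide unless $\kar(\K)=2$.

Gray proved that Lie algebras form a \LACC\ category~\cite{GrayLie}. García-Martínez and Van der Linden showed in~\cite{GV1} that, over an infinite field, \LACC\ and $xx=0$ together imply the Jacobi identity. In~\cite{GV2} they removed the assumption $xx=0$ and treated algebras with one operation of any arity, still over an infinite field. That proof depends on a Gr\"obner basis computation for a system of 128 polynomial equations. As far as we know, it gives the strongest earlier result. We go beyond it in three ways.
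\begin{enumerate}
\item The field may be finite. Then the homogeneous components of an identity need not be identities, whereas both~\cite{GV1} and~\cite{GV2} rely on this property.
\item There may be several operations, of mixed arities. Our only restriction, that finitely many of them are binary, cannot be dropped (Section~\ref{Infinite}).
\item In characteristic $2$ we find three non-abelian \LACC\ varieties with one multiplication. Only two are listed in~\cite[Theorem~6.3]{GV2}, so that statement needs a correction (Proposition~\ref{Three}).
\end{enumerate}
No step of the proof requires a computer.

Other conditions are known to single out Lie algebras: representability of representations over an infinite field~\cite{GTVV}, and freeness of subalgebras combined with the $2$-variety property in characteristic zero~\cite{DG}. For several multiplications, Mancini~\cite{Mancini} recently classified the action representable varieties defined by multilinear identities in characteristic different from $2$, when the multiplications are all commutative or all anti-commutative, or when there is one of each kind and the field is infinite. We do not use these classifications.

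The proof occupies Section~\ref{Main result} and has three stages. First we show that \LACC\ provides a substitute for homogeneity: the multilinear component of an identity always takes central values. Next we study the multilinear components. They give rise to a solution of the pentagon equation, which forces them to be those of Lie algebras. Finally, Lazard elimination removes the central error terms.

\subsection{Algebras with several operations}
A \defn{signature} $\Omega$ is a set of operation symbols, each of arity at least $2$. An \defn{$\Omega$-algebra} is a $\K$-vector space with a multilinear operation for each $\omega\in\Omega$. \defn{Monomials} are built from letters by means of the operations, and \defn{polynomials} are linear combinations of monomials. A \defn{variety} is the full subcategory of $\Omega$-algebras determined by a set of polynomial identities, which need not be homogeneous. It is a variety of groups with operators, hence a semi-abelian category. We call it \defn{abelian} when all operations vanish in it; it is then an abelian category, and so it is \LACC. When $\Omega$ consists of one binary operation we speak of \defn{non-associative algebras}.

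\subsection{Three varieties of Lie type}
The variety $\qLie$ of \defn{quasi-Lie algebras}~\cite{Levine} is defined by the vanishing of
\[
s=[x,y]+[y,x]\qquad\text{and}\qquad J=[[x,y],z]+[[y,z],x]+[[z,x],y].
\]
Adding $[x,x]=0$ gives $\Lie$. We write $\dLie$ for the variety of quasi-Lie algebras satisfying
\[
[[x,y],[x,y]]=0.
\]
In a quasi-Lie algebra the map $u\mapsto[u,u]$ is additive, and $[[u,u],v]=J(u,u,v)=0$. Thus $\dLie$ consists of the quasi-Lie algebras whose derived algebra is a Lie algebra. We have $\Lie\subseteq\dLie\subseteq\qLie$, with equality if $\kar(\K)\neq2$.

\subsection{The condition \LACC}
For an object $B$ of a variety $\V$, let $\Pt_B(\V)$ be the category of split epimorphisms onto $B$ with a chosen section. The variety is \defn{\LACC} if each change-of-base functor $\Pt_B(\V)\to\Pt_A(\V)$ has a right adjoint. Let $B\flat X$ be the kernel of the morphism $B+X\to B$ which is the identity on $B$ and zero on $X$. We use \LACC\ through the following result of Gray, in the form given to it in~\cite{GV1}.

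\begin{theorem}[\cite{Gray2012}]\label{Sums}
For a semi-abelian variety $\V$, the following are equivalent:
\begin{tfae}
\item $\V$ is \LACC;
\item each kernel functor $\Pt_B(\V)\to\V$ preserves binary sums;
\item the canonical morphism $B\flat X+B\flat Y\to B\flat(X+Y)$ is an isomorphism for all $B$, $X$ and $Y$.\noproof
\end{tfae}
\end{theorem}

\section{Main result}\label{Main result}
In this section we prove Theorem~\ref{Main}. Up to and including Proposition~\ref{Char 2}, we fix a signature $\Omega$ with finitely many binary operations and a non-abelian \LACC\ variety $\V$ of $\Omega$-algebras. The finiteness assumption enters only through Proposition~\ref{Dimension}.

\subsection{Free algebras}
Let $F(S)$ be the free $\V$-algebra on a set of letters~$S$. We usually identify a polynomial with its class in $F(S)$. Write $\nu_x$ for the substitution of $0$ for the letter $x$. An element $t$ \defn{involves} $x$ if $\nu_xt=0$. It is \defn{additive} in $x$ if $t(x+x')=t(x)+t(x')$ for a new letter $x'$, in which case it involves $x$. For finite $S$, the operator $\prod_{x\in S}(1-\nu_x)$ fixes the monomials containing every letter of $S$ and kills the others.

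An element of an algebra is \defn{central} if every operation vanishes when this element is one of its arguments. A polynomial is \defn{central} if all its values, in all algebras of $\V$, are central.

For disjoint finite sets $T$ and $X$, put $G_T(X)=F(T)\flat F(X)$. This subalgebra of $F(T\cup X)$ is spanned by the monomials containing a letter of $X$, and we have $F(T\cup X)=F(T)\oplus G_T(X)$ as vector spaces. By Theorem~\ref{Sums}, the inclusions exhibit $G_T(x_1,\dots,x_n)$ as a sum in $\V$:
\begin{equation}\label{sum}
G_T(x_1,\dots,x_n)=G_T(x_1)+\dots+G_T(x_n).
\end{equation}
As in~\cite{GV1,GV2}, the point is that each summand has its own copy of the letters of~$T$, so that we may substitute for these copies independently.

A monomial of $G_T(X)$ is \defn{separated} if it has the form $p(g_1,\dots,g_k)$, where $p$ is a monomial (possibly a letter) and each $g_l$ is a monomial of some $G_T(x)$ with $x\in X$.

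\begin{lemma}\label{Separated}
Every monomial $m$ of $G_T(X)$ is a linear combination of separated monomials which contain the same letters as $m$, each at least as often as $m$ does.
\end{lemma}
\begin{proof}
Suppose first that every letter of $T\cup X$ occurs exactly once in $m$. By~\eqref{sum}, $m$ is a linear combination of separated monomials, and it suffices to apply $\prod_{x\in T\cup X}(1-\nu_x)$. In general, give distinct names to all occurrences of letters in~$m$, apply the first case, and restore the names.
\end{proof}

\subsection{A substitute for homogeneity}
Over a finite field, a polynomial may be additive in a letter without being of degree one in it, as $y^2$ is for commutative algebras over $\FF_2$. We show that \LACC\ excludes this as soon as some other letter occurs linearly. We start with a weak form of the Leibniz rule.

\begin{lemma}\label{Leibniz}
Let $c\in T$. Suppose that $u(y_1,y_2)\in G_T(y_1,y_2)$ is additive in $c$ and involves both $y_1$ and $y_2$. Then $u(y,y)$ lies in the ideal of $G_T(y)$ generated by $G_{T\setminus\{c\}}(y)$.
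\end{lemma}
\begin{proof}
Let $\gamma_i$ be the endomorphism of $G_T(y_1)+G_T(y_2)$ which is $\nu_c$ on the $i$-th summand and the identity on the other. Consider the morphism
\[
G_{T\cup\{c'\}}(y_1)+G_{T\cup\{c'\}}(y_2)\to G_T(y_1)+G_T(y_2)
\]
given by $(c,c')\mapsto(c,0)$ on the first summand and $(c,c')\mapsto(0,c)$ on the second. It turns the equality $u(c+c')=u(c)+u(c')$ into $u=\gamma_2u+\gamma_1u$.

Since $u$ involves $y_i$, it is killed by the projection onto the other summand, so it lies in the ideal generated by $G_T(y_i)$. Hence $\gamma_iu$ lies in the ideal generated by $G_{T\setminus\{c\}}(y_i)$. Now put $y_1=y_2=y$.
\end{proof}

\begin{proposition}\label{Rigidity}
Let $S$ be finite, $c\in S$ and $Y\subseteq S\setminus\{c\}$. Suppose that $t\in F(S)$ is additive in each letter of $Y$, and is a linear combination of monomials each of which contains $c$ exactly once and some letter of $Y$ at least twice. Then $t=0$.
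\end{proposition}
\begin{proof}
For a letter $y$, a finite set $T$ not containing $y$ and a subset $C\subseteq T$, let $\theta_y^C$ be the composite morphism
\[
G_T(y)\longrightarrow G_T(y,z)=G_T(y)+G_T(z)\longrightarrow G_T(y).
\]
The first arrow substitutes $y-z$ for $y$. The second is the identity on $G_T(y)$, while on $G_T(z)$ it substitutes $y$ for $z$ and $0$ for the letters of $C$. Extend $\theta_y^C$ linearly to $F(T\cup\{y\})$ by letting it vanish on $F(T)$. Write $\theta_y=\theta_y^{\{c\}}$.

The construction is natural: if a substitution $F(T)\to F(T')$ intertwines setting $C$ to zero with setting $C'$ to zero, then it intertwines $\theta_y^C$ with $\theta_y^{C'}$. Hence $\theta_y$ commutes with identifying, or setting to zero, letters other than $c$ and $y$. Taking $C'=\{c,c'\}$ and the three substitutions $c\mapsto c+c'$, $c\mapsto c$ and $c\mapsto c'$, we also see that $\theta_y$ preserves additivity in $c$.

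For $x\in Y$, let $D_x\subseteq F(S)$ be the subspace of the elements $u(x,x)$, where $u(x_1,x_2)$ is additive in $c$ and involves both $x_1$ and $x_2$. By assumption, $t\in\sum_{x\in Y}D_x$. For $y\in Y$ and $T=S\setminus\{y\}$ we have the following three facts.
\begin{enumerate}
\item $\theta_y(D_x)\subseteq D_x$ when $x\neq y$. This follows from the previous paragraph.
\item $\theta_y(D_y)=0$. Indeed, the second arrow above agrees with the substitution $z\mapsto y$ on $G_{T\setminus\{c\}}(y)$ and on $G_{T\setminus\{c\}}(z)$, which together generate $G_{T\setminus\{c\}}(y,z)$. So $\theta_y$ sends any $g\in G_{T\setminus\{c\}}(y)$ to $g(y-y)=0$, and Lemma~\ref{Leibniz} applies.
\item $\theta_yt=t$. Indeed, $t(y-z)=t(y)-t(z)$, and the second arrow kills $t(z)$ because $t$ involves $c$.
\end{enumerate}
The composite of all $\theta_y$, $y\in Y$, in any order, thus both fixes $t$ and kills it.
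\end{proof}

\subsection{Multilinear parts}
Let $S$ be a finite non-empty set. A monomial on $S$ is \defn{multilinear} if it contains every letter of $S$ exactly once. Let $P(S)$ be the quotient of the vector space $F(S)$ by the span of the monomials that are not multilinear. Thus $P(S)$ is the space of multilinear polynomials modulo the multilinear components of the identities of $\V$. Substituting a polynomial for a letter of another one, on disjoint sets of letters, passes to these quotients; in other words, $P$ is an operad. We put $E=P(x,y)$, and $v^{\op}(x,y)=v(y,x)$ for $v\in E$.

\begin{corollary}\label{Central}
A multilinear polynomial $t$ whose class in $P(S)$ is zero is central.
\end{corollary}
\begin{proof}
In $F(S)$, the element $t$ is a linear combination of non-multilinear monomials. After applying $\prod_{x\in S}(1-\nu_x)$, we may assume that each of them has a repeated letter. Insert $t$ as one argument of an operation, and new letters as the other arguments. Proposition~\ref{Rigidity}, with $Y=S$ and $c$ one of the new letters, shows that the result is zero.
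\end{proof}

Since $\V$ is not abelian, the polynomial $x$ is not central, so $P(x)\cong\K$. In particular, $\V$ contains $\K$ with all operations zero.

\begin{proposition}\label{Elimination}
For $S=\{x_1,\dots,x_n\}$ and a new letter $b$, the linear map
\[
\Psi\colon\bigoplus_{i=1}^n P(S)\tensor E\to P(S\cup\{b\})
\]
which sends $p\tensor v$ in the $i$-th summand to $p(x_1,\dots,v(x_i,b),\dots,x_n)$ is bijective.
\end{proposition}
\begin{proof}
Take $T=\{b\}$ in Lemma~\ref{Separated}. It shows that $P(S\cup\{b\})$ is spanned by multilinear separated monomials. In these, $b$ and some $x_i$ are the two arguments of a binary operation. So $\Psi$ is surjective.

Fix an index $i$ and a linear form $\lambda$ on $E$. Define linear maps $\phi_j\colon G_T(x_j)\to\K$ as follows. The map $\phi_i$ is the projection to $P(x_i,b)=E$ followed by $\lambda$. For $j\neq i$, the map $\phi_j$ is $\nu_b$ followed by the projection to $P(x_j)=\K$. These are morphisms of $\V$, because any value of an operation on $G_T(x_j)$ is a combination of monomials in which $x_j$ is repeated. By~\eqref{sum} they induce a morphism $G_T(S)\to\K+\dots+\K$. Its target is the quotient of $F(S)$ by the ideal generated by the monomials of degree at least $2$ in a single letter, so it projects onto $P(S)$. We obtain a linear map $\Phi\colon G_T(S)\to P(S)$. On a separated monomial with $g_l\in G_T(x_{j_l})$ it is given by
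\[
\Phi(p(g_1,\dots,g_k))=\phi_{j_1}(g_1)\cdots\phi_{j_k}(g_k)\,p(x_{j_1},\dots,x_{j_k}).
\]
This can only be non-zero if $p(g_1,\dots,g_k)$ is multilinear on $S\cup\{b\}$. By Lemma~\ref{Separated}, $\Phi$ therefore kills every non-multilinear monomial of $G_T(S)$, and so it descends to $P(S\cup\{b\})$. The composite $\Phi\Psi$ is $1\tensor\lambda$ on the $i$-th summand and zero on the others. Since $i$ and $\lambda$ are arbitrary, $\Psi$ is injective.
\end{proof}

\begin{lemma}\label{Non-zero}
The space $E$ is not zero.
\end{lemma}
\begin{proof}
Suppose $E=0$. Then $P(S)=0$ whenever $|S|\geq2$, so all operations are central by Corollary~\ref{Central}. Hence every monomial with two or more operation symbols vanishes. By Lemma~\ref{Separated}, an operation $\omega(b,x_1,\dots,x_n)$ with $n\geq2$ is a combination of separated monomials containing all of $b$, $x_1$, \dots, $x_n$. Each has at least two operation symbols, so $\omega=0$. It follows that all monomials of degree at least $3$ vanish. Since $E=0$, a binary operation is a combination of monomials containing both its letters and repeating one of them, so it vanishes too. But $\V$ is not abelian.
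\end{proof}

\subsection{The pentagon equation}
Let $U_{xy}\subseteq P(x,y,z)$ be the image of the map
\[
E\tensor E\to P(x,y,z)\colon a\tensor v\mapsto a(v(x,y),z),
\]
and define $U_{yz}$ and $U_{xz}$ by permuting the letters. Apply Proposition~\ref{Elimination} with $n=2$, and with each of the three letters in the role of $b$. It says that these three maps are injective, and that \emph{any two of $U_{xy}$, $U_{yz}$ and $U_{xz}$ are complementary subspaces}. Hence there is a unique linear automorphism $R$ of $E\tensor E$ such that, writing $R(v\tensor a)=\sum v'\tensor a'$, we have
\begin{equation}\label{R}
a(v(x,y),z)\equiv\sum v'(x,a'(y,z))\pmod{U_{xz}}.
\end{equation}
We write $R_{ij}$ for $R$ acting on the $i$-th and $j$-th factors of $E^{\tensor3}$.

\begin{lemma}\label{Pentagon}
We have $R_{12}R_{23}=R_{23}R_{13}R_{12}$.
\end{lemma}
\begin{proof}
In $P(x_1,x_2,x_3,x_4)$ we consider monomials built from the elements of $E$. Let $N$ be the span of those having a submonomial whose letters do not form an interval of $x_1<x_2<x_3<x_4$. Each of the five bracketings of the word $x_1x_2x_3x_4$ defines a linear map $E^{\tensor3}\to P(x_1,\dots,x_4)/N$, the $k$-th tensor factor being the operation which separates $x_k$ from $x_{k+1}$. By~\eqref{R}, a move $(AB)C\to A(BC)$ amounts to applying $R$ to the two factors concerned, because the error term contains a product of $A$ and $C$ and so lies in $N$. The two paths
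\begin{gather*}
((12)3)4\xrightarrow{R_{23}}(12)(34)\xrightarrow{R_{12}}1(2(34)),\\
((12)3)4\xrightarrow{R_{12}}(1(23))4\xrightarrow{R_{13}}1((23)4)\xrightarrow{R_{23}}1(2(34))
\end{gather*}
give the result, provided the map defined by $1(2(34))$ is injective.

We construct a left inverse. Using Proposition~\ref{Elimination} with $b=x_4$, project onto the summand $P(x_1,x_2,x_3)\tensor E$ in which $x_4$ is attached to $x_3$. Then project $P(x_1,x_2,x_3)$ onto $U_{x_2x_3}\cong E\tensor E$ along $U_{x_1x_3}$. The composite $\rho$ sends $v_1(x_1,v_2(x_2,v_3(x_3,x_4)))$ to $v_1\tensor v_2\tensor v_3$, and it remains to show that $\rho(N)=0$.

Let $m$ be a monomial, let $m'$ be the submonomial with which $x_4$ is multiplied, and let $\tau$ be the unordered tree on $x_1$, $x_2$, $x_3$ obtained by deleting $x_4$. Use the inclusion $U_{xy}\subseteq U_{xz}\oplus U_{yz}$ repeatedly, with $z=x_4$. This writes $m$ as a sum of monomials in which $x_4$ is multiplied with a single letter of $m'$, and which still yield $\tau$ when $x_4$ is deleted. So $\rho(m)\neq0$ is possible only if $m'$ contains $x_3$ and $\tau$ does not pair $x_1$ with $x_3$. In that case the letters of each submonomial of $m$ form an interval.
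\end{proof}

Finite-dimensional solutions of the pentagon equation come from Hopf algebras. This is due to Baaj and Skandalis~\cite{BS} in the unitary case, and to Davydov~\cite{Davydov} and Militaru~\cite{Militaru} over a field. The next lemma follows from their work, and we recall the argument. It uses the theorem of Larson and Sweedler~\cite{LS} that a finite-dimensional Hopf algebra $H$ with counit $\varepsilon$ contains an element $\Lambda\neq0$ such that $h\Lambda=\varepsilon(h)\Lambda$ for all $h\in H$.

\begin{lemma}\label{Fixed}
Let $E\neq0$ be a finite-dimensional vector space, and $W$ an automorphism of $E\tensor E$ with $W_{12}W_{13}W_{23}=W_{23}W_{12}$. Then there is a non-zero $e\in E$ such that $W(v\tensor e)=v\tensor e$ for all $v\in E$.
\end{lemma}
\begin{proof}
Write $W=\sum_ia_i\tensor h_i$, where $(a_i)$ and $(h_i)$ are bases of subspaces $A$ and $H$ of $\End(E)$. Put $\Delta(h)=W(h\tensor1)W^{-1}$. The hypothesis may be written in the two forms
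\begin{align}
\sum_{i,j}a_i\tensor a_j\tensor h_ih_j&=\sum_kW^{-1}(1\tensor a_k)W\tensor h_k,\label{first}\\
\sum_{i,j}a_ia_j\tensor h_i\tensor h_j&=\sum_ka_k\tensor\Delta(h_k).\label{second}
\end{align}
So $H$ and $A$ are closed under composition. By the Cayley--Hamilton theorem, $A\tensor H$ contains $1\tensor1$ and $W^{-1}$. In particular, $A$ and $H$ are unital algebras.

Identify $H$ with the dual of $A$ so that $(a_i)$ and $(h_i)$ are dual bases. By~\eqref{second}, $\Delta$ maps $H$ to $H\tensor H$ and is the transpose of the multiplication of $A$. Thus $H$ is a coalgebra, whose counit satisfies $\sum_i\varepsilon(h_i)a_i=1$. The map $\Delta$ is clearly a morphism of unital algebras, and applying $1\tensor1\tensor\varepsilon$ to~\eqref{first} shows that $\varepsilon$ is one too. The algebra $A\tensor H$ is the convolution algebra $\End(H)$, with $W$ corresponding to the identity map of $H$. As $W$ is invertible in it, $H$ is a Hopf algebra.

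Take $\Lambda\in H\subseteq\End(E)$ as above, and a non-zero $e$ in its image. Then $he=\varepsilon(h)e$ for all $h\in H$, so that $W(v\tensor e)=\sum_i\varepsilon(h_i)a_iv\tensor e=v\tensor e$.
\end{proof}

\begin{proposition}\label{Dimension}
The space $E$ is one-dimensional, and its elements satisfy anti-commutativity and the Jacobi identity in $P$.
\end{proposition}
\begin{proof}
The space $E$ is spanned by the binary operations and their opposites, so it is finite-dimensional. By Lemmas~\ref{Non-zero} and~\ref{Pentagon}, we may apply Lemma~\ref{Fixed} to $W=R^{-1}$. We find $e\neq0$ such that, for all $v\in E$,
\[
e(v(x,y),z)\equiv v(x,e(y,z))\pmod{U_{xz}}.
\]
Replacing $v$ by $v^{\op}$ and exchanging $x$ and $y$ gives $e(v(x,y),z)\equiv v(e(x,z),y)$ modulo $U_{yz}$. As $P(x,y,z)=U_{yz}\oplus U_{xz}$, it follows that
\begin{equation}\label{derivation}
e(v(x,y),z)=v(x,e(y,z))+v(e(x,z),y).
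\end{equation}
Add to~\eqref{derivation} the equation obtained from it by exchanging $y$ and $z$. The result is
\begin{multline*}
\bigl(e(v(x,y),z)-v(e(x,y),z)\bigr)+\bigl(e(v(x,z),y)-v(e(x,z),y)\bigr)\\
=v\bigl(x,(e+e^{\op})(y,z)\bigr).
\end{multline*}
For $v=e$ the left hand side is zero, so $e\tensor(e+e^{\op})=0$, that is, $e^{\op}=-e$. Hence the right hand side is zero for every $v$. The two terms on the left lie in the complementary subspaces $U_{xy}$ and $U_{xz}$, so both vanish. This means that $e\tensor v=v\tensor e$, whence $v\in\K e$. Finally, \eqref{derivation} with $v=e$ is the Jacobi identity.
\end{proof}

\subsection{The bracket and the defects}\label{Defects}
Choose a binary operation in $\Omega$ whose class in $E$ is non-zero. We write it $[x,y]$ and call it the \defn{bracket}. By Propositions~\ref{Elimination} and~\ref{Dimension}, if $|S|=n$ then $P(S)$ has dimension $(n-1)!$ and is spanned by bracket monomials. For each $\omega\in\Omega$, choose a multilinear bracket polynomial $\ell_\omega$ with the same class in $P$ as $\omega$; for the bracket, choose the bracket itself. We call
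\[
s,\qquad J,\qquad\omega-\ell_\omega\quad(\omega\in\Omega)
\]
the \defn{defects}. They are multilinear of degree at least $2$, and central by Corollary~\ref{Central}. The polynomial $[y,y]$ is central as well. Indeed, an operation evaluated on $[y,y]$ and new letters is additive in $y$, because $s$ is central, and so it vanishes by Proposition~\ref{Rigidity}.

We regard every Lie algebra as an $\Omega$-algebra by interpreting $\omega$ as $\ell_\omega$, and write $L(S)$ for the free Lie algebra on $S$. We need the standard process of \defn{linearisation}. Given $0\neq\xi\in L(S)$, choose a non-zero homogeneous component of maximal total degree, of degree $d_x$ in the letter $x$. Substitute for each $x$ a sum of $d_x$ new letters, and apply $\prod(1-\nu_y)$, taken over all new letters $y$. The result is the complete linearisation of the chosen component. It is multilinear, and it is non-zero, as one sees by comparing coefficients of words in the free associative algebra.

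\begin{lemma}\label{Contains Lie}
Every Lie algebra belongs to $\V$. The kernel $M(S)$ of the resulting projection $\pi\colon F(S)\to L(S)$ is spanned by the values of the defects and of $[y,y]$. In particular, it is central.
\end{lemma}
\begin{proof}
Suppose that some identity of $\V$ has a non-zero image in a free Lie algebra. Linearisation yields an identity of $\V$ whose multilinear component $f$, of degree $n$ say, has a non-zero image too. Replace each $\omega$ in $f$ by $\ell_\omega$, and use $s$ and $J$ to rewrite the result in terms of the $(n-1)!$ left-normed monomials starting with a fixed letter. This changes neither the class in $P$ nor the image in the free Lie algebra. These monomials span $P(S)$, so they are a basis of it. Since the class of $f$ is zero, all coefficients vanish, a contradiction.

The values in question are central, so their span is an ideal, contained in $M(S)$. The quotient by it is a Lie algebra generated by $S$ which maps onto $L(S)$, so it is isomorphic to $L(S)$.
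\end{proof}

\subsection{Lazard elimination}
For a word $w=b_1\cdots b_k$ in $T$, possibly empty, put
\[
wx=[b_1,[b_2,\dots[b_k,x]\dots]].
\]
Lazard's elimination theorem~\cite[Chapter~II, \S2.9]{Bourbaki} says that the ideal of $L(T\cup\{x\})$ generated by $x$ is a free Lie algebra on the elements $wx$. Given letters $x_1$, \dots, $x_n$ outside $T$, introduce a new letter $x_{i,w}$ for each $i$ and each word $w$. Let $X_i$ be the set of the $x_{i,w}$, and $X$ the union of the $X_i$. We have morphisms
\[
q_i\colon F(X_i)\to G_T(x_i)\qquad\text{and}\qquad q\colon F(X)\to G_T(x_1,\dots,x_n)
\]
which send $x_{i,w}$ to $wx_i$.

\begin{lemma}\label{Lazard}
Each $q_i$ is surjective, and $\pi q_i(\sigma)=0$ implies $\sigma\in M(X_i)$. If $\sigma\in F(X)$ is killed by $q$ and by each of the retractions $F(X)\to F(X_i)$, then $\sigma=0$.
\end{lemma}
\begin{proof}
Write $G=G_T(x_i)$. Let $G'$ be the image of $q_i$, let $Z=G\cap\ker\pi$, and let $G^2$ be the span of the values of the operations on $G$. Lazard's theorem gives the assertion about $\pi q_i$, and also $G=G'+Z$. As $Z$ is central, $G^2\subseteq G'$. So for surjectivity it suffices to show that $Z\subseteq G^2$.

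Suppose that $z\in Z\setminus G^2$. Then some morphism $G\to\K u\subseteq L(u,v)$ sends $z$ to~$u$. For a new letter $y$, there is a morphism $G_T(y)\to\K v\subseteq L(u,v)$ sending $y$ to~$v$. By~\eqref{sum} they combine to a morphism $G_T(x_i,y)\to L(u,v)$. It sends $[z,y]=0$ to $[u,v]\neq0$, which is absurd.

Again by~\eqref{sum}, $q$ is the sum of the surjections $q_i$. So its kernel is the ideal generated by the subspaces $\ker q_i\subseteq M(X_i)$. These are central in $F(X)$, hence any $\sigma\in\ker q$ has the form $\sum_i\sigma_i$ with $\sigma_i\in\ker q_i$. The $i$-th retraction sends $\sigma$ to $\sigma_i$, and the last assertion follows.
\end{proof}

\begin{proposition}\label{Squares}
If $\kar(\K)\neq2$, then all defects are zero. If $\kar(\K)=2$, then $s=0$, and each defect, with letters $T\cup\{x\}$, has the form $\sum_w\kappa_w[wx,wx]$, where $\kappa_w\in\K$ and $w$ runs over the non-empty words in $T$.
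\end{proposition}
\begin{proof}
Let $t\in G_T(x)$ be a defect. By Lemma~\ref{Lazard} with $n=1$, we have $t=q(\sigma)$ for some $\sigma\in M(X_1)$. Now take $n=2$ and consider
\[
\sigma\bigl((x_{1,w}+x_{2,w})_w\bigr)-\sigma\bigl((x_{1,w})_w\bigr)-\sigma\bigl((x_{2,w})_w\bigr).
\]
Both retractions kill this element, and $q$ sends it to $t(x_1+x_2)-t(x_1)-t(x_2)=0$. So it is zero. Therefore $\sigma=\sum_w\sigma_w(x_{1,w})$, where $\sigma_w$ is obtained from $\sigma$ by setting all letters but one to zero. Each $\sigma_w(y)$ is an additive element of $M(y)$, and
\begin{equation}\label{unary}
t=\sum_w\sigma_w(wx).
\end{equation}
Setting the letters of $T$ to zero shows that $\sigma_w=0$ for the empty word.

We now determine $M(y)$. Since $F(y)=\K y\oplus M(y)$ and $M(y)$ is central, Lemma~\ref{Contains Lie} shows that $M(y)$ is spanned by $[y,y]$ and the elements $t(y,\dots,y)$, with $t$ a defect. When all letters are set equal to $y$, each $wx$ with $w$ non-empty becomes an element of $M(y)$, hence central. As $\sigma_w$ is a combination of monomials of degree at least $2$, equation~\eqref{unary} gives $t(y,\dots,y)=0$. Thus $M(y)=\K[y,y]$, the span of the element $[y,y]$.

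If $\kar(\K)\neq2$, then $[y,y]=\frac12s(y,y)=0$. So all $\sigma_w$ vanish, and so do all defects. If $\kar(\K)=2$, then $\sigma_w=\kappa_w[y,y]$, which gives the stated form. Apply this to $t=s$. Either all $\kappa_w$ are zero, so that $s=0$; or some non-zero multiple of $[y,y]$ is additive, which again says that $s=0$.
\end{proof}

In either case, each operation is equal in $\V$ to a bracket polynomial. Let $\V_0$ be the variety of non-associative algebras defined by those identities of $\V$ that use only the bracket. Forgetting the other operations is then an isomorphism $\V\to\V_0$. Its inverse defines each operation by the corresponding bracket polynomial; the multilinearity of these polynomials and the identities of $\V$ translate into identities of $\V_0$. By Lemma~\ref{Contains Lie} we have $\Lie\subseteq\V_0$. By Proposition~\ref{Squares}, equality holds when $\kar(\K)\neq2$.

\subsection{Characteristic two}
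It remains to identify $\V_0$ when $\kar(\K)=2$. We do so by descending on the degree of a multilinear element, in the spirit of the treatment of subvarieties of $\Lie$ in~\cite{GV2}.

\begin{proposition}\label{Char 2}
If $\kar(\K)=2$, then $\V_0$ is $\Lie$, $\dLie$ or $\qLie$.
\end{proposition}
\begin{proof}
Since $s=0$ and $M(S)$ is central, $u\mapsto[u,u]$ induces an additive map $L(S)\to F(S)$. Restrict it to the free Lie $\FF_2$-algebra on $S$, and then extend $\K$-linearly. We obtain a $\K$-linear map $\sq\colon L(S)\to F(S)$ with $\sq(m)=[m,m]$ for each bracket monomial $m$. It commutes with substituting sums of bracket monomials for letters. By Proposition~\ref{Squares}, $J=\sq(\ell)$ for some $\ell\in L(x,y,z)$ which has degree one in $x$ and lies in the derived algebra.

The same construction applies to free quasi-Lie algebras. Their squares span a central ideal with quotient $L(S)$, and an identity $f$ of $\V_0$ vanishes in $L(S)$. So modulo the identities of $\qLie$ we can write $f=\sq(\xi)$ for some $\xi\in L(S)$.

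\emph{Suppose that $\sq\colon L(S)\to F(S)$ is injective for all $S$.} As $J$ is invariant under cyclic permutations of the letters, so is $\ell$. Hence $\ell$ is multilinear, and $\ell=3\ell$ is the sum of its cyclic permutations, which is zero by the Jacobi identity in $L(x,y,z)$. Thus $J=0$ and $\V_0\subseteq\qLie$. For each identity $f$ of $\V_0$, injectivity now gives $\xi=0$. So $\V_0=\qLie$.

\emph{Suppose that $\sq$ is not injective for some $S$.} By linearisation, $\sq$ kills a non-zero multilinear element $\xi$. Choose one of minimal degree $d$, and assume that $d\geq3$. Call its letters $b$, $x_1$, \dots, $x_n$, where $n=d-1\geq2$. The Jacobi identity allows us to write
\[
\xi=\sum_{i=1}^n\xi_i(x_1,\dots,[b,x_i],\dots,x_n)
\]
with multilinear Lie elements $\xi_i$ of degree $n$, not all zero. Apply Lemma~\ref{Lazard}, with $T=\{b\}$, to
\[
\sigma=\sum_{i=1}^n\sq(\xi_i)(x_{1,\emptyset},\dots,x_{i,b},\dots,x_{n,\emptyset}).
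\]
We have $q(\sigma)=\sq(\xi)=0$, and all retractions kill $\sigma$ because $n\geq2$. So $\sigma=0$. Setting $x_{j,b}=0$ for $j\neq i$ gives $\sq(\xi_i)=0$ for each $i$, which contradicts the minimality of $d$.

Hence $d\leq2$, so that $[x,x]=0$ or $[[x,y],[x,y]]=0$ holds in $\V$. In both cases $\sq$ kills the derived algebra of each $L(S)$. Thus $J=0$ and $\V_0\subseteq\dLie$. Modulo the identities of $\dLie$, each identity of $\V_0$ now has the form $\sum_{x\in S}\kappa_x[x,x]$. If some $\kappa_x$ is non-zero, then $[x,x]=0$ holds and $\V_0=\Lie$. If this never happens, then $\V_0=\dLie$.
\end{proof}

All three varieties do occur.

\begin{proposition}\label{Three}
If $\kar(\K)=2$, then $\Lie$, $\dLie$ and $\qLie$ are distinct, and each of them is \LACC.
\end{proposition}
\begin{proof}
The algebra with basis $x$, $z$ whose only non-zero bracket of basis elements is $[x,x]=z$ lies in $\dLie$ but not in $\Lie$. Next, consider the commutative algebra with basis $b$, $u$, $v$, $w$, $z$ whose non-zero brackets of basis elements are, up to order,
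\[
[b,u]=v,\qquad[u,v]=w,\qquad[b,w]=[v,v]=z.
\]
Here $J$ is symmetric, and it vanishes on triples with a repeated entry because all squares lie in $\K z$. Giving the basis elements degrees $1$, $1$, $2$, $3$, $4$, we see that the only remaining triple to be checked is $(b,u,v)$, where $J=z+z=0$. Since $[[b,u],[b,u]]=z$, this algebra lies in $\qLie$ but not in $\dLie$. (The phenomenon is familiar from Levine's description of free quasi-Lie rings~\cite{Levine}.)

The varieties $\Lie$ and $\qLie$ are \LACC\ by~\cite{GrayLie} and~\cite[Section~3]{GV2}. Let $B\ltimes X$ and $B\ltimes Y$ be objects of $\Pt_B(\dLie)$, with kernels $X$ and $Y$. By Theorem~\ref{Sums}, their sum in $\Pt_B(\qLie)$ is $B\ltimes Z$, where $Z$ is the sum of $X$ and $Y$ in $\qLie$. Let $I$ be the span of the squares of the elements of $[Z,Z]$. It is central in $B\ltimes Z$, and $Z/I$ is the sum of $X$ and $Y$ in $\dLie$.

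We have $Z=X+Y+[Z,Z]$ as a vector space, and $B$ acts by derivations. So the derived algebra of $B\ltimes Z$ is spanned by $[B,B]$, $[B,X]$, $[B,Y]$ and $[Z,Z]$. Elements of the first three subspaces have square zero, and squaring is additive. Hence $B\ltimes(Z/I)$ is the reflection of $B\ltimes Z$ into $\dLie$, and so it is the sum of the given objects in $\Pt_B(\dLie)$. Its kernel is $Z/I$, so condition (ii) of Theorem~\ref{Sums} holds.
\end{proof}

\subsection{A characterisation of Lie algebras over any field}
We may now put everything together.

\begin{theorem}\label{Main}
Let $\K$ be any field, and let $\Omega$ be a set of multilinear operations of arity at least two, finitely many of which are binary. For a non-abelian variety $\V$ of $\Omega$-algebras over $\K$, the following are equivalent:
\begin{tfae}
\item $\V$ is locally algebraically cartesian closed;
\item there is a binary operation in $\Omega$ such that forgetting all other operations is an isomorphism from $\V$ to $\Lie$, $\dLie$ or $\qLie$.
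\end{tfae}
These three varieties coincide if $\kar(\K)\neq2$, and are distinct if $\kar(\K)=2$. In particular, they are the only non-abelian \LACC\ varieties of non-associative $\K$-algebras.
\end{theorem}
\begin{proof}
That (i) implies (ii) is Proposition~\ref{Squares}, the discussion following it, and Proposition~\ref{Char 2}. The converse follows from~\cite{GrayLie} and Proposition~\ref{Three}. When $\Omega$ consists of a single binary operation, the isomorphism in (ii) is an equality.
\end{proof}

The main theorem of~\cite{GV1} thus extends to all fields and all non-associative algebras, as follows.

\begin{corollary}
Over any field, a variety of non-associative algebras is contained in a \LACC\ variety of non-associative algebras if and only if it satisfies $xy=-yx$ and the Jacobi identity. The largest \LACC\ variety satisfying $xx=0$ is $\Lie$.\noproof
\end{corollary}

\begin{remark}
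The variety $\dLie$ is also action representable. Indeed, an action of $B$ on $X$ in $\qLie$ is a morphism from $B$ to the Lie algebra of derivations of $X$. For $B$ and $X$ in $\dLie$, the semi-direct product lies in $\dLie$ precisely when this morphism takes values in the subalgebra of those $D$ for which $[Dx,Dx]=0$ for all $x\in X$. So $\dLie$ must also be added to the list in~\cite[Theorem~6.1]{GTVV} when the characteristic is $2$.
\end{remark}

\section{Infinitely many multiplications}\label{Infinite}
We end by showing that the finiteness assumption in Theorem~\ref{Main} is needed, and by indicating what the theorem does not cover.

\subsection{}
Let $\Omega$ consist of one binary operation $[-,-]_r$ for each positive rational number $r$. Let $\V_\infty$ be the variety defined by $[x,x]_1=0$, $[x,y]_r=-[y,x]_{1/r}$ and
\[
[[x,y]_{a/b},z]_{(a+b)/c}+[[y,z]_{b/c},x]_{(b+c)/a}+[[z,x]_{c/a},y]_{(c+a)/b}=0
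\]
for all $r$, $a$, $b$, $c\in\Q_{>0}$. The example is in the spirit of~\cite{GG}, where \LACC\ is established for Lie algebras in suitable symmetric monoidal categories, but we give a direct argument.

\begin{proposition}
Over any field, $\V_\infty$ is a non-abelian \LACC\ variety which does not satisfy condition {\rm (ii)} of Theorem~\ref{Main}.
\end{proposition}
\begin{proof}
For an $\Omega$-algebra $A$, equip $\widetilde A=\bigoplus_{a\in\Q_{>0}}At^a$ with the bracket
\[
[xt^a,yt^b]=[x,y]_{a/b}\,t^{a+b}.
\]
The identities of $\V_\infty$ say precisely that $\widetilde A$ is a Lie algebra. The multiplicative group $\Q_{>0}$ acts on it by the automorphisms $\alpha_r(xt^a)=xt^{ra}$. In this way $\V_\infty$ becomes equivalent to the category of Lie algebras $\mathfrak g=\bigoplus_{a\in\Q_{>0}}\mathfrak g_a$, graded by the additive semigroup $\Q_{>0}$, with an action $\alpha$ of the multiplicative group such that $\alpha_r(\mathfrak g_a)=\mathfrak g_{ra}$. The inverse equivalence sends $\mathfrak g$ to $\mathfrak g_1$ with $[x,y]_r=\alpha_{1+r}^{-1}[\alpha_rx,y]$.

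Such gradings and actions are inherited by kernels and by binary sums computed in $\Lie$. So the functor $\V_\infty\to\Lie\colon A\mapsto\widetilde A$ preserves kernels and binary sums, and it reflects isomorphisms. Hence condition (iii) of Theorem~\ref{Sums} passes from $\Lie$ to $\V_\infty$.

Finally, take the algebra with basis $x$ and $z_r$ for $r>1$, in which $[x,x]_r=z_r=-[x,x]_{1/r}$ and all other brackets of basis elements are zero. It lies in $\V_\infty$, is generated by one element, and is infinite-dimensional. A quasi-Lie algebra generated by one element has dimension at most $2$.
\end{proof}

\subsection{}
Unary operations have to be excluded as well. Lie algebras equipped with a derivation form a \LACC\ variety, by the same argument: their kernels and binary sums are computed in $\Lie$.

\subsection{}
We do not classify the \LACC\ varieties with infinitely many binary operations. Everything up to Lemma~\ref{Pentagon} remains valid for them, so each non-abelian one yields a solution of the pentagon equation, but Lemma~\ref{Fixed} no longer applies. Nor do we treat algebras over a commutative ring that is not a field.

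\end{document}
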